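\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\gl}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bbg}{\mathbb{G}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\fm}{\mathcal{F}_{\max}}
\newcommand{\xx}{\mathscr{X}}
\newcommand{\xxs}{\mathscr{X}^{\xi}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\ba}{\mathbf{A}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\br}{\mathbf{R}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bq}{\mathbf{Q}}
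\newcommand{\ql}{\overline{\mathbf{Q}}_{l}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ec}{\mathrm{Ec}}
\newcommand{\ep}{\epsilon}

\title{A moving lemma for $\xi$-stability on the affine grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Zongbin Chen's two theorems on the $\xi$-stable part $\xxs$ of the affine grassmannian $\xx$: the existence of the quotient $\xxs/T$ for the classical groups, and the formula for its Poincaré series for $\SL_d$. The proofs apply to every connected reductive group. The main observation is that a loop with a pole of high order moves any bounded part of $\xx$ into $\xxs$. It implies that $\xxs$ and $\xx$ have the same homology.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of any characteristic. Put $\co=k[\![\ep]\!]$ and $F=k(\!(\ep)\!)$, and write $\val$ for the $\ep$-adic valuation. Fix a connected reductive group $G$ over $k$, of semisimple rank $r$, with a maximal torus $T$. Put $K=G(\co)$. The affine grassmannian $\xx=G(F)/K$ is given its reduced ind-scheme structure.

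The Iwasawa decompositions attach to each $x\in\xx$ a convex polytope $\ec(x)$ in a real vector space $\ka$ of dimension $r$. For a generic $\xi\in\ka$, Chen \cite{chen} calls $x$ \emph{$\xi$-stable} when $\ec(x)$ contains $\xi$, by analogy with a condition of Chaudouard and Laumon \cite{cl} on Higgs bundles. The definitions are recalled in \S\ref{stability}. Write $\xxs$ for the set of these points. Chen proved the following theorem for the classical groups.

\begin{thm}\label{main1}
The subset $\xxs$ is open in $\xx$, and it has a geometric quotient $\xxs/T$ which is an ind-$k$-scheme. This quotient is a direct limit of projective varieties along closed immersions, and it satisfies the valuative criterion of properness.
\end{thm}

The proof in \cite{chen} goes type by type. For each term $\xx_n$ of an exhaustion of $\xx$, it constructs an auxiliary torus depending on $n$ and solves the Hilbert--Mumford inequalities for that torus. We use instead that $\ec(x)$ is the weight polytope of the Pl\"ucker vector of $x$, up to a fixed linear isomorphism. This idea is not new. Over $\mathbf{C}$, these polytopes are moment polytopes by the work of Anderson \cite{an} and Kamnitzer \cite[\S2.4]{ka}, which builds on \cite{mv}, and Chen mentions that his construction can be restated with a twisted polarisation. We prove the form that we need directly.

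The second theorem concerns $l$-adic homology. Chen proved it for $\SL_d$ over $\overline{\mathbf{F}}_p$, and predicted the formula for the other classical groups in the last remark of \cite{chen}.

\begin{thm}\label{main2}
There is an isomorphism of graded vector spaces
$$
H_*(\xxs/T)\cong H_*\big((\bp^{\infty})^r\big)\otimes H_*(\xx).
$$
For $G=\SL_d$, the quotient $\xxs/T$ therefore has Poincaré series
$$
\frac{1}{(1-t^2)^{d-1}}\prod_{i=1}^{d-1}(1-t^{2i})^{-1}.
$$
For every $G$, the odd homology of $\xxs/T$ vanishes. If $k=\overline{\mathbf{F}}_p$, the Frobenius of the split form over $\mathbf{F}_q$ acts on $H_{2i}(\xxs/T)$ as the scalar $q^{-i}$.
\end{thm}

The only earlier proof that we know is Chen's. It bounds the dimension of $\xx_n\setminus\xxs_n$ by means of the Arthur--Kottwitz reduction and an affine paving. It then applies Poincaré duality, which requires showing, through the geometric Satake equivalence, that the chosen $\xx_n$ are homologically smooth. We replace all of these steps with a moving lemma. There is a polynomial curve $\gamma$ in $G$, with $\gamma(0)=1$, such that $\gamma(f)$ translates $\xx_n$ into $\xxs$ for every $f\in k[\ep^{-1}]$ of large degree. The remaining $f$ lie in a linear subspace of infinite codimension, and it follows that translation by $\gamma(f)$ is inverse, on homology, to the inclusion of $\xxs$ in $\xx$. The singularities of $\xx_n$ play no role. The argument is in the spirit of Kleiman's use of general translates \cite{kl} and of the codimension arguments of Totaro \cite{to} and Edidin--Graham \cite{eg}.

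No result of \cite{chen} is used. Besides standard facts on reductive groups and étale cohomology, we rely only on the results stated in \S\ref{recall}.

\subsection*{Notations}

Varieties may be reducible. Let $W$ be the Weyl group, $Z$ the maximal central torus of $G$, and $S\subset T$ the maximal torus of the derived group. Since $T=SZ$ and $Z$ acts trivially on $\xx$, quotients by $T$ and by $S$ are the same. Put $\ka=X_*(S)\otimes\br$, which is the space $\ka_T^G$ of \cite{chen}. Its dual $\ka^*=X^*(S)\otimes\br$ has no nonzero $W$-invariant vector. For $\lambda\in X_*(T)$, let $\bar\lambda\in\ka$ be its projection along $X_*(Z)\otimes\br$, and let $\ep^\lambda=\lambda(\ep)$.

Among the subgroups containing $T$, the Borel subgroups form a set $\cp(T)$ and the maximal proper parabolic subgroups form a set $\fm$. The unipotent radical of $B\in\cp(T)$ is $U_B$. For $P\in\fm$, the characters of $P$ trivial on $Z$ form an infinite cyclic group. Let $\varpi_P$ be the generator which is dominant for the Borel subgroups $B\subset P$. For fixed $B$, the $\varpi_P$ with $P\supset B$ are positive multiples of the fundamental weights. As $B$ varies, the cones that they span cover $\ka^*$.

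\section{Recollections}\label{recall}

\subsection{The affine grassmannian}\label{grass}

A reference for this subsection is \cite[\S\S1--2]{zhu}. Fix a closed embedding $G\subset\gl(V)$ and put $L_0=V\otimes\co$. Then $\xx$ is the direct limit of the projective varieties
$$
\xx_n=\{gK\in\xx\mid \ep^nL_0\subset gL_0\subset\ep^{-n}L_0\}.
$$
Put $M_n=\ep^{-n}L_0/\ep^nL_0$. Sending $gK$ to the top exterior power of the subspace $gL_0/\ep^nL_0$ of $M_n$ defines a $T$-equivariant closed immersion
\begin{equation}\label{plucker}
\xx_n\hookrightarrow\bp\big(\textstyle\bigwedge M_n\big)
\end{equation}
into the space of lines in the exterior algebra.

Let $I\subset K$ be the Iwahori subgroup attached to some $B\in\cp(T)$. Its orbits on $\xx$ are $T$-invariant affine spaces, and each $\xx_n$ is a finite union of them. For $G=\SL_d$ they are counted by Bott's formula \cite{bott}, \cite{im}:
\begin{equation}\label{bott}
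\sum_{C\in I\backslash\xx}t^{2\dim C}=\prod_{i=1}^{d-1}(1-t^{2i})^{-1}.
\end{equation}

\subsection{Quotients by a torus}

Let $M$ be a finite dimensional representation of $S$. The \emph{weights} of a point $y=[v]\in\bp(M)$ are the characters $\chi$ such that $v$ has a nonzero component of weight $\chi$. Let $\Delta(y)\subset\ka^*$ be their convex hull.

\begin{thm}[Mumford]\label{git}
Let $Y\subset\bp(M)$ be a closed $S$-invariant subvariety, let $\theta\in X^*(S)\otimes\bq$, and put $Y^\theta=\{y\in Y\mid\theta\in\Delta(y)\}$. Suppose that $\Delta(y)$ is a neighbourhood of $\theta$ in $\ka^*$ for all $y\in Y^\theta$. Then $Y^\theta$ is open in $Y$ and has a projective geometric quotient
$$
Y^\theta/S=\mathrm{Proj}\bigoplus_{m\geq 0,\ m\theta\in X^*(S)}k[Y]_{m,m\theta}.
$$
Here $k[Y]_{m,\chi}$ is the space of forms $\phi$ of degree $m$ on the cone over $Y$ with $\phi(sv)=\chi(s)\phi(v)$ for all $s\in S$.
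\end{thm}

This is \cite[Theorems 1.10 and 2.1]{git}, for the linearisation of a power of $\co_{\bp(M)}(1)$ twisted by a character. The formulation with polytopes is in \cite[\S9.4]{do}.

\section{Existence of the quotient $\xxs/T$}

\subsection{The stability inequalities}\label{stability}

Let $x\in\xx$ and $B\in\cp(T)$. By the Iwasawa decomposition, $x\in U_B(F)\ep^\lambda K/K$ for a unique $\lambda\in X_*(T)$. Put $H_B(x)=\bar\lambda$.

\begin{defn}
The polytope $\ec(x)\subset\ka$ is the convex hull of the $H_B(x)$, $B\in\cp(T)$. An element $\xi\in\ka$ is \emph{generic} if $\varpi_P(\xi)\notin\bz$ for all $P\in\fm$. We fix such a $\xi$ and put
$$
\xxs=\{x\in\xx\mid\xi\in\ec(x)\},\qquad\xxs_n=\xxs\cap\xx_n.
$$
\end{defn}

In \cite{chen} the non-integrality is required of all nonzero characters, so every $\xi$ which is generic there is generic here.

For $P\in\fm$, let $V_P$ be the irreducible representation of $G$ with highest weight $\varpi_P$, and let $v_P\in V_P$ be a nonzero vector on which $P$ acts by $\varpi_P$. The valuation of a vector of $V_P\otimes F$ is the least valuation of its coordinates in a basis of $V_P$. It is $K$-invariant, so we may define
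$$
D_P(gK)=-\val(g^{-1}v_P)\in\bz.
$$
Up to conventions, these are Kamnitzer's functions $D_\gamma$, and the next lemma comes from his description of the polytopes \cite[\S\S2.3--2.5]{ka}.

\begin{lem}\label{ineq}
For $x\in\xx$, the following are equivalent:
\begin{enumerate}
\item $\xi\in\ec(x)$;
\item $\varpi_P(\xi)<D_P(x)$ for all $P\in\fm$;
\item $\ec(x)$ is a neighbourhood of $\xi$ in $\ka$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=u\ep^\lambda K$ with $u\in U_B(F)$. The component of weight $\varpi_P$ of $\ep^{-\lambda}u^{-1}v_P$ is $\ep^{-\varpi_P(\lambda)}v_P$, and there is no other component if $B\subset P$. Hence
$$
\varpi_P(H_B(x))\leq D_P(x),\quad\text{with equality if }B\subset P.
$$
So (1) gives $\varpi_P(\xi)\leq D_P(x)$, and (2) follows because $\xi$ is generic.

Assume (2), and let $\phi\in\ka^*$ be nonzero. For a suitable $B$ we have $\phi=\sum_{P\supset B}c_P\varpi_P$ with $c_P\geq0$, and then
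$$
\phi(\xi)<\sum_{P\supset B}c_PD_P(x)=\phi(H_B(x)).
$$
Thus $\ec(x)$ lies in no half-space $\{\phi\leq\phi(\xi)\}$, which proves (3). Clearly (3) implies (1).
\end{proof}

\subsection{Comparison with the weight polytope}

Choose a basis $(e_j)$ of $V$ consisting of $T$-eigenvectors, with weights $\chi_j$. Define
$$
b:\ka\to\ka^*,\qquad b(y)=\sum_j\chi_j(y)\,\chi_j|_{\ka}.
$$
This linear map is defined over $\bq$. It is invertible, because $V$ is faithful and so $\sum_j\chi_j(y)^2>0$ for $y\neq0$.

\begin{prop}\label{polytope}
Under the embedding (\ref{plucker}), we have $\Delta(x)=-b(\ec(x))$ for all $x\in\xx_n$.
\end{prop}

\begin{proof}
Consider first a point $\ep^\lambda K\in\xx_n$. The space $\ep^\lambda L_0/\ep^nL_0$ has the basis $\ep^ae_j$, $\chi_j(\lambda)\leq a<n$. So $S$ acts on its top exterior power with weight
$$
\sum_j\big(n-\chi_j(\lambda)\big)\chi_j|_\ka=\sum_j\big(n-\chi_j(\lambda-\bar\lambda)\big)\chi_j|_\ka-b(\bar\lambda)=-b(\bar\lambda).
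$$
The second sum vanishes because it is $W$-invariant.

Now let $x\in\xx_n$. Let $\mu\in X_*(S)$ be regular, and let $B$ be the Borel subgroup whose roots are positive on $\mu$. Write $x=u\ep^\lambda K$ with $u\in U_B(F)$. Then
$$
\lim_{t\to0}\mu(t)x=\lim_{t\to0}\mu(t)u\mu(t)^{-1}\ep^\lambda K=\ep^\lambda K.
$$
In projective space, this limit keeps exactly the components of $x$ whose weights minimise $\mu$. So the minimum of $\mu$ on $\Delta(x)$ is attained at the single point $-b(H_B(x))$. Every $B$ comes from some regular $\mu$, and every vertex of $\Delta(x)$ minimises some regular $\mu$. The vertices of $\Delta(x)$ are therefore exactly the points $-b(H_B(x))$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main1}]
The $D_P$ take integer values, so by lemma \ref{ineq} a small perturbation of $\xi$ does not change $\xxs$. We may thus assume that $\theta=-b(\xi)$ is rational. By proposition \ref{polytope} and lemma \ref{ineq}, theorem \ref{git} applies to $Y=\xx_n$, and $Y^\theta=\xxs_n$. Hence $\xxs_n$ is open in $\xx_n$ and has a projective geometric quotient $\xxs_n/S=\xxs_n/T$.

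A geometric quotient is unique, so we may also compute $\xxs_n/T$ in the embedding of $\xx_{n+1}$. There the restriction $k[\xx_{n+1}]\to k[\xx_n]$ is surjective on each weight space, so $\xxs_n/T\to\xxs_{n+1}/T$ is a closed immersion. The direct limit is the required ind-scheme $\xxs/T$. A morphism to it from the spectrum of a field or of a valuation ring factors through one of the projective varieties $\xxs_n/T$, which gives the valuative criterion.
\end{proof}

\section{Poincaré series of $\xxs/T$}

Fix a prime $l$ invertible in $k$. As in \cite{chen}, $H_i(Y)$ is the dual of $H^i(Y)=H^i_{\mathrm{et}}(Y,\ql)$ for $Y$ of finite type, and $H_i(\varinjlim Y_n)=\varinjlim H_i(Y_n)$ for an ind-scheme. This does not depend on the exhaustion. The Poincaré series is $\sum_i\dim(H_i)\,t^i$.

\subsection{The moving lemma}

A morphism $\gamma:\ba^1\to G$ can be evaluated at any $f\in F$, giving a loop $\gamma(f)\in G(F)$.

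\begin{lem}\label{moving}
There is a morphism of varieties $\gamma:\ba^1\to G$, with $\gamma(0)=1$, having the following property. For every $n$ there is an integer $\delta\geq0$ such that $\gamma(f)\xx_n\subset\xxs$ for all polynomials $f\in k[\ep^{-1}]$ of degree greater than $\delta$.
\end{lem}

\begin{proof}
Choose $h\in S(k)$ with $\varpi_P(h)\neq1$ for all $P\in\fm$. The derived group is generated by the root subgroups, so $h=u_1(c_1)\cdots u_s(c_s)$ for some root homomorphisms $u_j:\bbg_a\to G$ and some $c_j\in k$. Put
$$
\gamma(t)=u_1(c_1t)\cdots u_s(c_st).
$$
The polynomial $\gamma(t)^{-1}v_P\in V_P[t]$ takes different values at $0$ and $1$, so it is not constant. For nonconstant $f\in k[\ep^{-1}]$, its leading term gives
$$
-\val\big(\gamma(f)^{-1}v_P\big)\geq\deg f.
$$

The matrix entries of $g\in G$ on $V_P$ are polynomials in the entries of $g$ and $g^{-1}$ on $V$. So there is a constant $\kappa$, depending on $n$, such that they have valuation at least $-\kappa$ for all $P$ and all $gK\in\xx_n$. For such $g$ and any $w\in V_P\otimes F$, we get $\val(w)\geq\val(g^{-1}w)-\kappa$. Therefore
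$$
D_P\big(\gamma(f)gK\big)=-\val\big(g^{-1}\gamma(f)^{-1}v_P\big)\geq\deg f-\kappa.
$$
By lemma \ref{ineq}, it suffices to take $\delta\geq\kappa+\varpi_P(\xi)$ for all $P$.
\end{proof}

\subsection{$\xxs$ has the homology of $\xx$}

We use the following standard fact, in which $Y$ may be singular.

\begin{lem}\label{thom}
Let $Y$ be a variety, $A$ a finite dimensional vector space, and $A'\subset A$ a subspace of codimension $c$. Let $\Omega\subset A\times Y$ be an open subset containing $(A\setminus A')\times Y$. For $i\leq2c-2$, the projection $\Omega\to Y$ is an isomorphism on $H_i$. In particular, any two of its sections induce the same map on $H_i$.
\end{lem}

\begin{proof}
The inclusion $\iota:A'\times Y\to A\times Y$ is a smooth pair over $Y$, so $R\iota^!\ql=\ql(-c)[-2c]$ by relative purity \cite[XVI, \S3]{sga}. The complement $R$ of $\Omega$ is closed in $A'\times Y$, so
$$
H^j_R(A\times Y)=H^{j-2c}_R(A'\times Y)(-c)=0\quad\text{for }j<2c.
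$$
Hence $H^i(Y)=H^i(A\times Y)=H^i(\Omega)$ for $i\leq2c-2$.
\end{proof}

\begin{prop}\label{equivalence}
The inclusion induces an isomorphism $H_i(\xxs)\to H_i(\xx)$ for all $i$.
\end{prop}

\begin{proof}
Fix $i$ and $n$, and take $\delta$ as in lemma \ref{moving}. Let $A'\subset A\subset k[\ep^{-1}]$ be the spaces of polynomials of degree at most $\delta$ and at most $\delta+i+1$. Their codimension $c=i+1$ satisfies $i\leq 2c-2$. For some $m\geq n$, the action of the loop group gives a morphism
$$
a:A\times\xx_n\to\xx_m,\qquad a(f,x)=\gamma(f)x.
$$
The map $a(0,\cdot)$ is the inclusion. Fix $f_0\in A\setminus A'$. By lemma \ref{moving}, $\tau=a(f_0,\cdot)$ is a morphism $\xx_n\to\xxs_m$.

The sections $x\mapsto(0,x)$ and $x\mapsto(f_0,x)$ of $A\times\xx_n\to\xx_n$ agree on $H_i$. Composing with $a$, we see that any $z\in H_i(\xx_n)$ has the same image in $H_i(\xx_m)$ as $\tau_*z\in H_i(\xxs_m)$. This proves surjectivity.

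Next, consider the open set
$$
\Omega=\{(f,x)\in A\times\xxs_n\mid\gamma(f)x\in\xxs_m\}.
$$
It contains $\{0\}\times\xxs_n$ and $(A\setminus A')\times\xxs_n$. So the same two formulas define sections of $\Omega\to\xxs_n$, and they agree on $H_i$ by lemma \ref{thom}. Composing with $a:\Omega\to\xxs_m$, we see that the natural map $H_i(\xxs_n)\to H_i(\xxs_m)$ factors as
$$
H_i(\xxs_n)\longrightarrow H_i(\xx_n)\xrightarrow{\ \tau_*\ }H_i(\xxs_m).
$$
A class which vanishes in $H_i(\xx_n)$ thus vanishes in $H_i(\xxs)$. Since $n$ is arbitrary, this proves injectivity.
\end{proof}

\subsection{Passage to the quotient}

What remains is routine equivariant homology. Fix an integer $N$ and an isomorphism $S\cong\bbg_m^r$. Then $E=(\ba^{N+1}\setminus\{0\})^r$ is a Zariski locally trivial $S$-torsor over $(\bp^N)^r$, and it has the cohomology of a point in degrees at most $2N$. For an $S$-invariant subvariety $Y$ of $\xx$, put $Y_S=(E\times Y)/S$. This is a bundle over $(\bp^N)^r$ with fibre $Y$.

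The next lemma is the familiar fact that finite stabilisers do not affect rational cohomology. We include a proof valid in all characteristics.

\begin{lem}\label{borel}
The projection $(\xxs_n)_S\to\xxs_n/S$ is an isomorphism on $H_i$ for $i\leq2N$.
\end{lem}

\begin{proof}
For $x\in\xxs_n$, the polytope $\Delta(x)$ has dimension $r$. So there are Pl\"ucker coordinates $z_0,\dots,z_r$, nonzero at $x$, with affinely independent weights. On an invariant open neighbourhood $U$ of $x$, the ratios $z_j/z_0$ define a morphism $U\to\bbg_m^r$, equivariant for an isogeny $S\to\bbg_m^r$. Invariant open subsets of $U$ inherit such a morphism. By Mayer--Vietoris, it is enough to treat $U_S\to U/S$ for such a $U$.

Let $\Gamma$ be the kernel of the isogeny and $\Sigma\subset U$ the fibre over $1$, both taken as schemes. Then $U=(S\times\Sigma)/\Gamma$, and $U_S\to U/S$ is the map $(E\times\Sigma)/\Gamma\to\Sigma/\Gamma$. A quotient by an infinitesimal group scheme is a universal homeomorphism, so the map on cohomology is
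$$
H^i(\Sigma)^{\Gamma(k)}\to H^i(E\times\Sigma)^{\Gamma(k)}.
$$
By the K\"unneth formula, it is an isomorphism for $i\leq2N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
Fix $i$, choose $N\geq i$, and consider the natural maps
\begin{equation}\label{zigzag}
H_i(\xxs/T)\longleftarrow\varinjlim_nH_i\big((\xxs_n)_S\big)\longrightarrow\varinjlim_nH_i\big((\xx_n)_S\big).
\end{equation}
The first is an isomorphism by lemma \ref{borel}. Over an open set $U\subset(\bp^N)^r$ which trivialises $E$, the second comes from $U\times\xxs\to U\times\xx$. This is a homology isomorphism by proposition \ref{equivalence} and the K\"unneth formula. Finitely many such $U$ cover $(\bp^N)^r$ and direct limits are exact, so the second map is an isomorphism by Mayer--Vietoris.

The torsor $E$ is trivial over each standard cell $\sigma$ of $(\bp^N)^r$. So the proper variety $(\xx_n)_S$ is the disjoint union of affine spaces $\sigma\times C$, where $C$ runs through the $I$-orbits in $\xx_n$. For each $j$, the cells of dimension at most $j$ form a closed subset. The exact sequences for cohomology with compact support show that the odd cohomology vanishes and that
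$$
H^{2j}\big((\xx_n)_S\big)=\bigoplus_{\dim\sigma+\dim C=j}\ql(-j),
$$
compatibly with restriction from $n+1$ to $n$. Thus $H_i(\xxs/T)$ has a basis indexed by the pairs $(\sigma,C)$ with $C\in I\backslash\xx$ and $2(\dim\sigma+\dim C)=i$. In the same way, the $C$ index a basis of $H_*(\xx)$, and the $\sigma$ index a basis of $H_*((\bp^\infty)^r)$ in degrees at most $2N$. This gives the isomorphism of the theorem and the vanishing in odd degrees. The Poincaré series of $(\bp^\infty)^r$ is $(1-t^2)^{-r}$, so the formula for $\SL_d$ follows from (\ref{bott}).

Finally, let $k=\overline{\mathbf{F}}_p$, take $(G,T)$ split over $\mathbf{F}_q$, and take $V$ defined over $\mathbf{F}_q$. Then the varieties $\xxs_n$, their quotients, the cells and the maps in (\ref{zigzag}) are all defined over $\mathbf{F}_q$. So $H_{2j}(\xxs/T)$ is a direct sum of copies of $\ql(j)$, on which the geometric Frobenius acts by $q^{-j}$.
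\end{proof}

\begin{rem}
Lemma \ref{borel} cannot be replaced by an appeal to freeness of the action modulo the centre. For example, take $G=\Sp_4$ in characteristic different from $2$, and its subgroup $G'=\SL_2\times\SL_2$ containing $T$. A point of $G'(F)K/K$ has the same polytope for $G'$ as for $G$, so some of these points are $\xi$-stable. They are all fixed by $(1,-1)\in G'$, which is not central in $G$.
\end{rem}

\end{document}
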